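\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\head}[1]{\vskip 2mm \noindent {\bf #1}}
\newcommand{\pf}{\vskip 1mm \noindent {\it Proof.} }
\newcommand{\done}{\hfill $\Box$ \vskip 2mm}

\begin{document}

\title{An exact criterion for the contextual completion of the quantum formalism.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state vector $|\psi\rangle$ does not tell in which measurement context it was obtained. Grangier proposed to complete it by a superselection sector of an infinite apparatus, so that the context and the result, which together make a modality, become classical data. The known sectorization theorems separate two given sectors, whereas modalities form a continuum. So the question is: can an observer who is handed the apparatus find out which sector it is in?

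In general he cannot: the sectors may be pairwise disjoint while every classical observable is trivial. We prove that he can if the apparatus is a product of states of bounded rank, for instance pure states, with no bound on the dimensions of its constituents. Such an apparatus records exactly one of four things: nothing, the ray of $|\psi\rangle$, the context, or the whole modality. Two explicit series decide which, and the completed algebra consists of observables if and only if both diverge. This follows from a theorem on a compact Lie group $G$ and a closed subgroup $H$. For $H$-invariant product states with boundedly many charge values per site, sectors can always be read if and only if the Lie algebra of $H$ is its own normalizer.
\end{abstract}

\maketitle

\section{Introduction.}

In the approach known as Contexts, Systems and Modalities (CSM) \cite{csm}, a repeatable measurement result, or modality, is attributed jointly to a system and to its context. The article \cite{G} gives this idea an algebraic form. The projector $Q_\mu$ of a modality $\mu$ is replaced by $Q_\mu\otimes P_\mu$, where $P_\mu$ selects a sector of an infinite apparatus, in the sense of von Neumann \cite{vN}. It is argued there that these operators generate a commutative algebra, and that macroscopic observables identify the sector. The modality is then objective, meaning that whoever receives the object can measure it. These properties are adopted in \cite{G} on physical grounds. To see what a proof requires, compare two games.
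\vskip 2mm

(a) Alice announces two modalities, prepares her apparatus in one of them, and hands it to Bob. He must say which one she chose.

(b) Alice announces nothing, prepares her apparatus in any modality, and hands it to Bob. He must name the modality.
\vskip 2mm

Disjointness of sectors lets Bob win game (a). For product states it is decided by the criterion of von Neumann, Kakutani and Bures \cite{vN,Kak,Bures}, on which the later developments of the proposal rely \cite{VG1,VG2,Svozil}. But objectivity is game (b), where {\bf one measurement has to sort a continuum of sectors}. It is also game (b) that corresponds to the $P_\mu$ being the spectral measure of an observable.

Here we find when the first property implies the second, and we compute the whole algebra of classical observables of the apparatus. The main difficulty is that its constituents may carry arbitrarily large representations. Their states may then oscillate arbitrarily fast as functions of the context, and a law of large numbers for each pair of contexts is of no use. We will see that a sharply defined charge always forces a slowly varying signal as well. Section II contains the statements and proofs, and Section III compares them with earlier work and draws consequences for CSM.

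\section{Contexts in infinite tensor products: from disjoint to readable.}

\subsubsection{The apparatus, and what has to be proved.}

Let $G$ be a compact Lie group and $H$ a closed subgroup, with Lie algebras $\mathfrak g$ and $\fh$. The quantity to be recorded is a point of $G/H$. All integrals over groups use normalized Haar measure.

The apparatus has sites $k=1,2,\dots$. Site $k$ has a Hilbert space $\cH_k$, with $2\le\dim\cH_k<\infty$, and a continuous unitary representation $U_k$ of $G$. Let $\cA$ be the $C^*$ algebra generated by the operators of all sites, and $\cA_{>n}$ the one generated by the sites $k>n$. An operator is {\it local} if it involves finitely many sites. The group acts by $\alpha_g=\bigotimes_k\Ad\,U_k(g)$.

An {\bf apparatus} is such a system together with an $H$-invariant state $\omega$. When set to the value $gH$ it is in the state $\omega_g=\omega\circ\alpha_{g^{-1}}$, whose one-site density matrices are $\rho_{k,g}=U_k(g)\rho_kU_k(g)^*$. It is a {\it product apparatus} if $\omega=\bigotimes_k\rho_k$. With the fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, put
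\begin{equation}
S(g)=\sum_k\big[1-F(\rho_k,\rho_{k,g})\big],\qquad K=\{g\in G:\ S(g)<\infty\}.
\end{equation}
For $X\in\mathfrak g$ define the charge $J_k(X)$ by $U_k(e^{tX})=e^{itJ_k(X)}$. We will use two hypotheses.
\vskip 2mm

\noindent - {\bf Bounded spread.} There is an integer $r$ such that, for all $k$ and all $X\in\fh$, the charge $J_k(X)$ takes at most $r$ values with nonzero probability in the state $\rho_k$. Since $\rho_k$ commutes with these charges, this holds whenever ${\rm rank}\,\rho_k\le r$. It covers pure sites of any size, and mixed sites of bounded dimension.

\noindent - {\bf Finite susceptibility.} There is $\kappa$ such that $\Var_\omega(\sum_kY_k)\le\kappa\sum_k\Var_\omega(Y_k)$ for every finite family of self-adjoint operators $Y_k$ on distinct sites. The same bound then holds in every $\omega_g$. A product state has $\kappa=1$. More generally it suffices that each site be correlated with at most $\kappa-1$ others.
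\vskip 2mm

Game (b) is formalized as follows. Let $L'\supset H$ be a closed subgroup, and fix a $G$-invariant metric on $G/L'$. We call $G/L'$ {\bf readable} if, for all $n$ and $\varepsilon>0$, there is a measurement (POVM) on finitely many sites beyond $n$, with outcomes in $G/L'$, that has the following property: for {\it every} $g$, its outcome in the state $\omega_g$ is within $\varepsilon$ of $gL'$ with probability at least $1-\varepsilon$.

For the algebraic version, let $(\pi_\omega,\cH_\omega,\Omega)$ be the GNS representation of $\omega$. We gather all the settings in the separable space $L^2(G;\cH_\omega)$, and define
\begin{equation}\label{rep}
(\pi(a)\xi)(g)=\pi_\omega(\alpha_{g^{-1}}(a))\,\xi(g),\qquad \cM=\pi(\cA)'',\qquad \cR=\cM\cap L^\infty(G).
\end{equation}
Here $L^\infty(G)$ acts by multiplication. Thus $\cM$ is the algebra of observables, and $\cR$ consists of those functions of the setting that are observables. It lies in the center of $\cM$. Functions on $G/L'$ are identified with right $L'$-invariant functions on $G$.

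\subsubsection{The criterion.}

Consider first a system of dimension $N\ge3$, with $G=U(N)$. A context is an unordered set $m$ of $N$ orthogonal rank-one projectors, and a modality is a pair $\mu=(m,Q_\mu)$ with $Q_\mu\in m$. Let $Q_i=|e_i\rangle\langle e_i|$, $m_0=\{Q_1,\dots,Q_N\}$ and $\mu_0=(m_0,Q_1)$. The stabilizer $G_{\rm con}$ of $m_0$ is the group of permutation matrices with phases, and the stabilizer of $Q_1$ is $G_{\rm ray}=U(1)\times U(N-1)$. The space of modalities is $G/H$, with $H=G_{\rm con}\cap G_{\rm ray}$.

Let $u$ be the rotation by $\pi/4$ in the plane $(e_2,e_3)$, which changes the context and keeps the ray. Let $v$ exchange $e_1$ and $e_2$, which changes the ray and keeps the context. For a Borel set $\Delta$ of modalities, let $P(\Delta)$ be multiplication by $1_\Delta(g\mu_0)$. The completed algebra of \cite{G} is generated by the commuting projections
\begin{equation}
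\Pi(\Delta)=\int_\Delta Q_\mu\otimes P(d\mu),
\end{equation}
that is, by the matrix-valued functions $g\mapsto1_\Delta(g\mu_0)\,gQ_1g^*$.

\head{Theorem 1.} {\it For a product apparatus of bounded spread on the space of modalities, the center of $\cM$ is $L^\infty(G/K)$, and $G/L'$ is readable exactly when $L'\supset K$. There are four cases:}
\begin{center}
\begin{tabular}{c|c|c|l}
$S(u)$ & $S(v)$ & $K$ & \ what is recorded\\ \hline
\ finite\ \ & \ finite\ \ & $G$ & \ nothing\\
finite & $\infty$ & \ $G_{\rm ray}$\ \ & \ the ray of $|\psi\rangle$ only\\
$\infty$ & finite & $G_{\rm con}$ & \ the context only\\
$\infty$ & $\infty$ & $H$ & \ the modality
\end{tabular}
\end{center}
{\it In particular the following are equivalent: (i) distinct modalities give disjoint states; (ii) $S(u)=S(v)=\infty$; (iii) the modality is readable; (iv) every $\Pi(\Delta)$ belongs to $M_N(\mathbb C)\otimes\cM$. If the product assumption is weakened to finite susceptibility, (ii) still implies (iii) and (iv).}
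\vskip 2mm

Now let $G$ and $H$ be arbitrary. We call $\fh$ {\it self-normalizing} if $X\in\mathfrak g$ and $[X,\fh]\subset\fh$ imply $X\in\fh$.

\head{Theorem 2.} {\it Let $\fh$ be self-normalizing. For every apparatus of bounded spread and finite susceptibility there is a closed subgroup $L$, with $H\subset L\subset K$, such that $\cR=L^\infty(G/L)$ and $G/L$ is readable. For a product apparatus $L=K$, and $L^\infty(G/K)$ is the center of $\cM$.}

\head{Theorem 3.} {\it (a) If $\fh$ is not self-normalizing, there is a product apparatus of spread $r=1$ with $K=H$, for which $G/H$ is not readable.

(b) Let $\dim H<\dim G$, and let $(r_k)$ be any unbounded sequence of positive integers. There is a product apparatus with ${\rm rank}\,\rho_k\le r_k$ and $K=H$, for which $\cM$ has trivial center and no $G/L'$ with $L'\ne G$ is readable.}
\vskip 2mm

So the condition on $\fh$ is necessary and sufficient, and the bound on the spread cannot be replaced by any growth condition, however slow. Part (b) applies in particular to modalities.

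\subsubsection{Some tools from operator algebras.}

Besides textbook facts on von Neumann algebras and compact groups, we use three published results.
\begin{itemize}
\item[(F1)] Product states of $\cA$ are factor states. The states $\bigotimes\rho_k$ and $\bigotimes\sigma_k$ are quasi-equivalent if $\sum_k[1-F(\rho_k,\sigma_k)]<\infty$, and disjoint otherwise \cite{Bures,Powers}. Hence, for a product apparatus, $\omega_g$ and $\omega_{g'}$ are disjoint exactly when $g^{-1}g'\notin K$.
\item[(F2)] For positive matrices $\rho,\sigma$, the fidelity $F(\rho,\sigma)$ is the minimum of $\sum_y[\Tr(\rho M_y)\Tr(\sigma M_y)]^{1/2}$ over finite POVMs $\{M_y\}$ \cite{FC}.
\item[(F3)] A closed subgroup of a compact Lie group is the stabilizer of a unit vector in some finite-dimensional unitary representation. Every finite-dimensional representation of the subgroup is contained in the restriction of one of the group \cite{BtD}.
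\end{itemize}
We also use Kadison's inequality $(\int f\,dM)^2\le\int f^2\,dM$, valid for a POVM $M$ and a bounded real function $f$. Finally, for a bounded self-adjoint sequence $b_j\in\cA_{>j}$ and a real number $c$,
\begin{equation}\label{strong}
\omega_g\big((b_j-c)^2\big)\to0\quad\Longrightarrow\quad\pi_\omega(\alpha_{g^{-1}}(b_j))\to c\ \text{ strongly}.
\end{equation}
Indeed the hypothesis gives convergence on $\Omega$. It extends to the dense set of vectors $\pi_\omega(a)\Omega$ with $a$ local, because $a$ eventually commutes with $\alpha_{g^{-1}}(b_j)$.

\head{Lemma 1.} {\it For any apparatus:

(a) $\cR=L^\infty(G/L)$ for a closed subgroup $L\supset H$;

(b) $G/L'$ is readable if and only if $L\subset L'$;

(c) for a product apparatus, $K\subset L$ and $\cR$ is the center of $\cM$.}

\pf (a) Conjugation by the left translation by $g'$ sends $\pi(a)$ to $\pi(\alpha_{g'}(a))$. So $\cR$ is invariant under left translations, hence under left convolutions, and $\cR\cap C(G)$ is weakly dense in $\cR$. Let $L$ be the closed subgroup of those elements whose right translations fix every function in $\cR\cap C(G)$. By left invariance these functions separate the points of $G/L$. The Stone-Weierstrass theorem gives $\cR=L^\infty(G/L)$.

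Put $\cN=\pi_\omega(\cA)''$, so that $\cM\subset L^\infty(G)\bar\otimes\cN$. Suppose that $h\in G$ is such that $\pi_\omega(a)\mapsto\pi_\omega(\alpha_{h^{-1}}(a))$ extends to an automorphism $\theta$ of $\cN$. Right translation by $h$ and ${\rm id}\otimes\theta$ are normal maps that agree on $\pi(\cA)$, hence on $\cM$. The second one fixes $\cR$, so $h\in L$. This applies to all $h\in H$.

(c) By (F1) it also applies to all $h\in K$, since $\pi_\omega\circ\alpha_{h^{-1}}$ is the GNS representation of $\omega_h$. Next, a central element of $\cM$ is a measurable function $z(g)\in\cN$. For almost every $g$, $z(g)$ commutes with $\pi_\omega(\alpha_{g^{-1}}(a))$ for all $a$ in a countable dense subset of $\cA$. As $\cN$ is a factor, $z(g)$ is a scalar.

(b) Let $G/L'$ be readable, and let $M_j$ be the measurement given for $n=j$ and $\varepsilon=1/j$. For a real $\varphi\in C(G/L')$ put $b_j=\int\varphi\,dM_j$. Kadison's inequality and uniform continuity give
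\begin{equation}\label{approx}
b_j\in\cA_{>j}\ \text{local},\qquad\|b_j\|\le\|\varphi\|_\infty,\qquad\sup_g\,\omega_g\big((b_j-\varphi(g))^2\big)\to0 .
\end{equation}
By (\ref{strong}) and dominated convergence, $\pi(b_j)\to\varphi$ strongly. So $C(G/L')\subset\cR$, and $L\subset L'$.

Conversely, let $L\subset L'$. Partition $G/L'$ into Borel sets $\Delta_1,\dots,\Delta_t$ of diameter at most $\varepsilon$, and choose points $x_i\in\Delta_i$. The indicators $z_i$ of these sets are central in $\cM$. The first $n$ sites generate a full matrix algebra, whose commutant in $\cM$ is $\pi(\cA_{>n})''$, so $z_i\in\pi(\cA_{>n})''$. By Kaplansky's theorem, $z_i$ is a strong limit of operators $\pi(a_i)$ with $a_i\in\cA_{>n}$ local and $0\le a_i\le1$. Set
$$c_1=1,\qquad c_{i+1}=(1-a_i)^{1/2}c_i,\qquad M_i=c_i^*a_ic_i\ \ (i<t),\qquad M_t=c_t^*c_t .$$
This is a POVM, and $\pi(M_i)\to z_i$ strongly. Taking expectations in the constant vector $\Omega$, we can arrange that
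$$\sum_i\int_G z_i(g)\,\omega_g(M_i)\,dg\ \ge\ 1-\varepsilon .$$
Now draw $g'$ from the Haar measure, measure $\{\alpha_{g'}(M_i)\}$, and output $g'x_i$. In the state $\omega_g$ the result $i$ has probability $\omega_{g'^{-1}g}(M_i)$, and $g'^{-1}g$ is Haar distributed. So for every $g$ the output is within $\varepsilon$ of $gL'$ with probability at least $1-\varepsilon$. \done

\subsubsection{Building an order parameter.}

In this subsection $\fh$ is self-normalizing, and $L$ is any closed subgroup containing $H$. Its identity component is $L^0=Z\Sigma$, where $Z$ is the connected center of $L^0$ and $\Sigma$ is its commutator subgroup, which is compact, connected and semisimple. Put $\delta=\dim\Sigma$. An irreducible representation of $L^0$ or $\Sigma$ is called {\it small} if its dimension is at most $r^{\delta/2}$, and {\it large} otherwise. Since $Z$ acts by scalars, an irreducible representation of $L^0$ remains irreducible under $\Sigma$.

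\head{Lemma 2.} {\it One has $Z\subset H$. There is $X\in\fh$ whose charge $J(X)$ has more than $r$ distinct eigenvalues in every large irreducible representation of $L^0$.}

\pf An element of $\mathfrak g$ commuting with $\fh$ lies in $\fh$. This gives $Z\subset H$. It also shows that the projection of $\fh$ on each simple ideal of $\mathfrak l={\rm Lie}(L)$ is nonzero. Otherwise that ideal would commute with $\fh$, and so be contained in $\fh$, which is absurd. A real vector space is not a finite union of proper subspaces, so some $X\in\fh$ has a nonzero component in every simple ideal.

The span of $\Ad(L^0)X$ is an ideal, which therefore maps onto $\mathfrak l/{\rm Lie}(Z)$. Choose conjugates $X_1,\dots,X_\delta$ of $X$ that form a basis of this quotient. Let $V$ be irreducible. By the theorems of Burnside and Poincar\'e-Birkhoff-Witt, ${\rm End}(V)$ is spanned by the monomials $J(X_1)^{n_1}\cdots J(X_\delta)^{n_\delta}$. If $J(X)$ has at most $r$ eigenvalues, so does each $J(X_i)$, and the exponents $0\le n_i<r$ suffice. Then $(\dim V)^2\le r^\delta$. \done

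The next lemma is the central step. What matters is that $\cF$ and $C$ do not depend on the representations $U_k$.

\head{Lemma 3.} {\it There are a finite-dimensional space $\cF$ of real continuous functions on $L$ and a constant $C$, depending only on $L$ and $r$, with the following property. Take an apparatus of spread $r$ and susceptibility $\kappa$, an element $g_*\in L$, and a finite set $I$ of sites such that
$$S_I=\sum_{k\in I}\big[1-F(\rho_k,\rho_{k,g_*})\big]>0 .$$
Then there is a sum $Y$ of self-adjoint one-site operators on $I$, whose mean $f(g)=\omega_g(Y)$ satisfies}
\begin{equation}\label{order}
f\in\cF,\qquad\int_Lf=0,\qquad\max_L|f|=1,\qquad\Var_{\omega_g}(Y)\le\frac{6\kappa C^2}{S_I}\quad(g\in L).
\end{equation}

\pf {\it Step 1: slow functions.} Let $\cF_0$ be the real span of two families of functions of $s\in\Sigma$:

- the real and imaginary parts of the products $\overline{\phi}\phi'$, where $\phi,\phi'$ are matrix coefficients of small representations;

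- the polynomials of degree at most $2r$ in the entries of $\Ad(s^{-1})$, acting on $\mathfrak l$.

\noindent By Weyl's dimension formula $\Sigma$ has finitely many small representations, so $\dim\cF_0<\infty$. Let $\cF$ consist of the real continuous functions $f$ on $L$ such that, for every $g\in L$, one has $f(zg)=f(g)$ for $z\in Z$, and $s\mapsto f(sg)$ belongs to $\cF_0$. Since $L$ is a finite union of cosets $Z\Sigma g$, also $\dim\cF<\infty$. By equivalence of norms there is $C\ge1$ such that
\begin{equation}\label{sup}
\max f\le C\int f\qquad\text{for every nonnegative $f$ in $\cF_0$ or in $\cF$.}
\end{equation}

Fix a site and omit its index. Call a self-adjoint operator $M$ {\it slow} if $s\mapsto\Tr[\sigma\,U(s)^*MU(s)]$ belongs to $\cF_0$ for every density matrix $\sigma$. In that case $g\mapsto\Tr(\rho_gM)$ belongs to $\cF$. Indeed $\rho_{sg}=U(s)\rho_gU(s)^*$, and $\rho_{zg}=\rho_g$ because $Z$ is normal in $L$ and contained in $H$.

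Let $E$ be the projection on the sum of the small irreducible subspaces of $L^0$. It commutes with $U(L)$, since $L^0$ is normal in $L$. Thus the weight $\epsilon=\Tr[\rho_g(1-E)]$ does not depend on $g\in L$. The identity is slow, and so is every self-adjoint $M$ with $M=EME$.
\vskip 1mm

{\it Step 2: a slow test for the large representations.} Take $X$ from Lemma 2, and let $q(t)=\prod_\lambda(t-\lambda)^2$, where $\lambda$ runs over the at most $r$ values of $J(X)$ in the state $\rho$. Write the range of $1-E$ as an orthogonal sum of large irreducible subspaces $V$. By Lemma 2 the positive operator $q(J(X))$ is nonzero on each of them, so we may define
\begin{equation}
T=\bigoplus_V\frac{q(J(X))|_V}{\|q(J(X))|_V\|},\qquad 0\le T\le1-E ,
\end{equation}
with $T=0$ on the range of $E$. As $T$ is bounded by a multiple of $q(J(X))$, we have $\Tr(\rho T)=0$. Also $T$ is slow, because $U(s)^*q(J(X))U(s)=q(J(\Ad(s^{-1})X))$ on each $V$.

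By Schur's lemma, $\bar T=\int_\Sigma U(s)^*TU(s)\,ds$ is a scalar on each $V$. Choose a unit vector $\xi\in V$ with $T\xi=\xi$. The function $s\mapsto\langle\xi|U(s)^*TU(s)|\xi\rangle$ is a nonnegative element of $\cF_0$, it equals $1$ at the identity, and its mean is that scalar. So (\ref{sup}) gives $\bar T\ge(1-E)/C$. By invariance of the Haar measure,
\begin{equation}\label{test}
\Tr(\rho T)=0,\qquad\int_L\Tr(\rho_gT)\,dg=\int_L\Tr(\rho_g\bar T)\,dg\ \ge\ \epsilon/C .
\end{equation}

{\it Step 3: a slow measurement that controls the fidelity.} By (F2), choose a POVM on the range of $E$ that attains $F'=F(E\rho E,E\rho_{g_*}E)$. Add the two elements $T$ and $1-E-T$. This gives a POVM $\{M_y\}$ on the site, all of whose elements are slow. For $g\in L$ put
$$p_g(y)=\Tr(\rho_gM_y),\qquad\bar p(y)=\int_Lp_g(y)\,dg,\qquad\chi_g=\sum_y\frac{(p_g(y)-\bar p(y))^2}{\bar p(y)} .$$
By (\ref{sup}), $p_g\le C\bar p$. Outcomes with $\bar p(y)=0$ therefore never occur, and are left out of the sums. By (\ref{test}), the outcome $T$ alone gives $\chi_e\ge\epsilon/C$, where $e$ is the identity.

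The triangle and Cauchy-Schwarz inequalities give
$$F(\rho,\rho_{g_*})\ge\|\sqrt\rho\,E\sqrt{\rho_{g_*}}\|_1-\|\sqrt\rho\,(1-E)\sqrt{\rho_{g_*}}\|_1\ge F'-\epsilon ,$$
the first norm being $F'$ by polar decomposition. Let $\sum'$ denote the sum over the outcomes of the POVM chosen on the range of $E$. Since $(\sqrt p-\sqrt{\bar p})^2\le(p-\bar p)^2/\bar p$,
$$1-\epsilon-F'=\tfrac12{\sum_y}'\big(\sqrt{p_e(y)}-\sqrt{p_{g_*}(y)}\big)^2\le\chi_e+\chi_{g_*} .$$
Together these estimates yield
\begin{equation}\label{key}
1-F(\rho,\rho_{g_*})\le\chi_e+\chi_{g_*}+2\epsilon\le3C\,(\chi_e+\chi_{g_*}).
\end{equation}

{\it Step 4: adding the sites.} By (\ref{key}) there is $x\in\{e,g_*\}$ with $\chi:=\sum_{k\in I}\chi_{k,x}\ge S_I/(6C)$. Define
$$Y_k=\sum_y\frac{p_{k,x}(y)-\bar p_k(y)}{\bar p_k(y)}\,M_{k,y},\qquad f_k(g)=\Tr(\rho_{k,g}Y_k).$$
Then $f_k\in\cF$, $\int_Lf_k=0$ and $f_k(x)=\chi_{k,x}$. Kadison's inequality and $p_{k,g}\le C\bar p_k$ give $\Tr(\rho_{k,g}Y_k^2)\le C\chi_{k,x}$. Let $A=\max_L|\sum_{k\in I}f_k|$, so that $A\ge\chi$, and put $Y=A^{-1}\sum_{k\in I}Y_k$. Its mean has the required properties, and its variance is at most $\kappa C\chi/A^2\le\kappa C/\chi\le6\kappa C^2/S_I$. \done

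\subsubsection{Reading the sector.}

One order parameter need not determine the sector. It is enough that it always adds something to what is already recorded.

\vskip 1mm\noindent{\it Proof of Theorem 2.} Let $L$ be the group of Lemma 1. It only remains to show that $L\subset K$. Suppose that $g_*\in L$ and $S(g_*)=\infty$. Choose finite sets $I_j$ of sites beyond $j$ with $S_{I_j}\ge j$, and let $Y^{(j)}$ and $f^{(j)}$ be given by Lemma 3. Since $\dim\cF<\infty$, we may pass to a subsequence such that $f^{(j)}\to f$ uniformly. Then $\int_Lf=0$ and $\max|f|=1$, so $f$ is continuous and not constant.

Let $b_j$ be obtained from $Y^{(j)}$ by applying the function $t\mapsto\max(-1,\min(1,t))$. For every $l\in L$, since $|f(l)|\le1$,
\begin{equation}\label{lln}
\omega_l\big((b_j-f(l))^2\big)\le\Var_{\omega_l}(Y^{(j)})+\big(f^{(j)}(l)-f(l)\big)^2\to0 .
\end{equation}

We now align $b_j$ with the coset $gL$, which is already an observable. Choose a Borel section $\zeta:G/L\to G$, and put $\ell(g)=\zeta(gL)^{-1}g\in L$. In a basis $\{w_i\}$ of the matrix algebra of the sites supporting $b_j$, write
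$$\alpha_{\zeta(gL)}(b_j)=\sum_i\varphi_i(g)\,w_i .$$
The coefficients $\varphi_i$ belong to $L^\infty(G/L)\subset\cM$. So $\sum_i\varphi_i\,\pi(w_i)$ belongs to $\cM$, and its value at $g$ is $\pi_\omega(\alpha_{\ell(g)^{-1}}(b_j))$. By (\ref{lln}), (\ref{strong}) and dominated convergence, these contractions converge strongly to the function $f\circ\ell$. Hence $f\circ\ell\in\cR=L^\infty(G/L)$, and this function must be essentially constant on almost every coset of $L$. But $f(\ell(gl))=f(\ell(g)l)$, so it is essentially constant on none. This is a contradiction. \done

\subsubsection{Sectors that cannot be read.}

Both parts of Theorem 3 come from one construction, in which the setting is hidden in longer and longer parity checks. As with Riesz products \cite{Zygmund}, each factor oscillates much faster than all the previous ones.

\head{Lemma 4.} {\it Let $L'$ be a closed subgroup with $H\subset L'$ and $\dim H<\dim L'$. There is a product apparatus with $K=H$, whose group $L$ in Lemma 1 contains $L'$. If the identity component $H^0$ is normal in $L'$, it can be chosen with spread $1$.}

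\pf We first work with the group $L'$. By (F3) there is a representation $V_0$ with a unit vector $w$ whose stabilizer is $H$. If $H^0$ is normal, we apply (F3) to $L'/H^0$, so that $H^0$ acts trivially on $V_0$. The ray of $\psi=(1\oplus w)/\sqrt2\in\mathbb C\oplus V_0$ also has stabilizer $H$. On $V=\mathbb C\oplus V_0\oplus V'$, with trivial action on $V'\ne0$, define
$$W=\big(1-2|\psi\rangle\langle\psi|\big)\oplus W' .$$
We choose $V'$, and a diagonal matrix $W'$ with entries $\pm1$, so that $\Tr\,W=0$. Let $d=\dim V$, let $W_g$ be the conjugate of $W$ by $g$, and put $t(g)=\Tr(WW_g)/d$. Then $|t(g)|\le1$, with equality only if $W_g=\pm W$. The summand $V'$ excludes the minus sign. So $|t|<1$ outside $H$, which has measure zero in $L'$.

On $V^{\otimes n}$ consider the states
\begin{equation}
\rho^{(n)}_g=(1+W_g^{\otimes n})/d^n,\qquad\tau^{(n)}=1/d^n .
\end{equation}
A measurement of $W^{\otimes n}$ gives $+1$ with probability $(1+t(g)^n)/2$. By (F2),
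\begin{equation}\label{far}
F(\rho^{(n)}_e,\rho^{(n)}_g)^2\le(1+t(g)^n)/2\to1/2\qquad(g\in L'\setminus H).
\end{equation}
On the other hand, for a continuous function $\varphi$ on $L'$, the Cauchy-Schwarz inequality and dominated convergence give
\begin{equation}\label{weak}
\Big\|\int_{L'}\varphi(g)\big(\rho^{(n)}_g-\tau^{(n)}\big)dg\Big\|_1^2\le\iint\overline{\varphi(g)}\,\varphi(g')\,t(g^{-1}g')^n\,dg\,dg'\to0 .
\end{equation}

Let $\varphi_1=1,\varphi_2,\dots$ be dense in $C(L')$. Site $k$ will carry $\rho_{k,g}=\rho_g^{(n_k)}$, and we write $\tau_k=\tau^{(n_k)}$. Applying (\ref{weak}) to each matrix entry of the earlier factors, we choose $n_1<n_2<\dots$ inductively so that
$$\Big\|\int_{L'}\varphi_i(g)\,\rho_{j+1,g}\otimes\dots\otimes\rho_{k-1,g}\otimes(\rho_{k,g}-\tau_k)\,dg\Big\|_1\le2^{-k}\qquad(i\le k,\ 0\le j<k).$$
Let $\tau=\bigotimes\tau_k$. Replacing the $\rho_{k,g}$ by $\tau_k$ one at a time, starting from the last site, we obtain for local $b\in\cA_{>j}$
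\begin{equation}\label{hide}
\Big|\int_{L'}\varphi_i(g)\,[\omega_g(b)-\tau(b)]\,dg\Big|\le2^{-j}\|b\|\qquad(i\le j).
\end{equation}

If $L'\ne G$, use (F3) to embed each site in a representation of $G$. Also tensor each $\rho_k$ and $\tau_k$ with one fixed pure state whose stabilizer in $G$ is $L'$, built in the same way as $\psi$. This preserves (\ref{far}) and (\ref{hide}), and makes $S(g)$ infinite for $g\notin L'$. With (\ref{far}) we get $K=H$. If $H^0$ acts trivially on $V_0$, the charges of $\fh$ vanish on the support of each $\rho_k$, so the spread is $1$.

Finally, $G/L$ is readable by Lemma 1. Take a real $\varphi\in C(G/L)$, and operators $b_j$ as in (\ref{approx}). By (\ref{hide}) with $i=1$, $\tau(b_j)$ tends to $c=\int_{L'}\varphi$. By (\ref{hide}) again, $\int_{L'}\varphi_i\,(\varphi-c)=0$ for all $i$. So every such $\varphi$ is constant on $L'$, and $L'\subset L$. \done

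\noindent{\it Proof of Theorem 3.} For (a), take for $L'$ the normalizer of $H^0$. It contains $H$, and its Lie algebra is the normalizer of $\fh$, which is strictly larger than $\fh$. Lemmas 4 and 1(b) apply.

For (b), take $L'=G$. Since $(r_k)$ is unbounded, the sites of Lemma 4 can be moved, in order, to positions $k$ where $r_k$ is at least their rank. Fill the other positions with pure qubits on which $G$ acts trivially, and put the same qubits in $\tau$. Then (\ref{hide}) persists, up to this relabelling, so $L=G$. Lemma 1 gives both conclusions. \done

\subsubsection{Going back to modalities.}

If $\fh$ contains the Lie algebra $\mathfrak t$ of a maximal torus, it is self-normalizing. Indeed, let $X$ normalize $\fh$, and let $X'$ be its component orthogonal to $\fh$ for an invariant inner product. Then $[X',\mathfrak t]\subset\fh\cap\fh^\perp=0$. So $X'\in\mathfrak t\subset\fh$, and $X'=0$. Theorem 2 therefore covers modalities, and also contexts with labelled outcomes, degenerate measurements, and the direction of a Stern-Gerlach magnet.

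\vskip 1mm\noindent{\it Proof of Theorem 1.} We list the closed groups $L$ with $H\subset L\subset U(N)$. The complexified Lie algebra of $L$ contains the diagonal matrices, so it is spanned by some of the matrix units $|e_i\rangle\langle e_j|$. It is stable under adjoints and commutators, so the pairs $(i,j)$ that occur form an equivalence relation. This relation is invariant under the permutations of $2,\dots,N$, which leaves three possibilities.
\begin{enumerate}
\item All classes are singletons. Then $L$ normalizes the diagonal torus, so $L\subset G_{\rm con}$. The stabilizer of a point is a maximal subgroup of the symmetric group, so $L=H$ or $L=G_{\rm con}$.
\item The classes are $\{1\}$ and $\{2,\dots,N\}$. Then $L^0=G_{\rm ray}$. This group is its own normalizer, since its two blocks have different sizes, so $L=G_{\rm ray}$.
\item There is one class, and $L=G$.
\end{enumerate}
The four groups are told apart by which of $u$ and $v$ they contain. For a product apparatus $L=K$ by Theorem 2, and Lemma 1 gives the table and the statement before it.

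Condition (i) is equivalent to $K=H$ by (F1), and so is (ii) by the table. Condition (iii) is equivalent to $L=H$ by Lemma 1(b). If $L=H$, the matrix entries of $\Pi(\Delta)$ lie in $\cR$, which gives (iv). Conversely, the partial trace of $\Pi(\Delta)$ over the system is $P(\Delta)$, so (iv) gives $L=H$. With finite susceptibility alone we still have $L\subset K$. Then (ii) excludes $u$ and $v$ from $L$, and $L=H$. \done

All four cases occur with pure sites. Regard matrices as vectors, with the Hilbert-Schmidt inner product and the action of $G$ by conjugation. For $\beta_k,\gamma_k\in[0,1]$, put site $k$ in the state
\begin{equation}\label{ex}
\Big(\sqrt{1-\beta_k}\ \oplus\ \sqrt{\beta_k}\,Q_1\Big)\otimes\Big(\sqrt{1-\gamma_k}\ \oplus\ \sqrt{\gamma_k/N}\,\sum_iQ_i\otimes Q_i\Big),
\end{equation}
where $G$ acts trivially on the two scalar summands. Since $\sum_{i,j}|u_{ij}|^4=N-1$, one finds $S(v)=\sum_k\beta_k$ and $S(u)=N^{-1}\sum_k\gamma_k$.

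\section{Scope and consequences.}

\subsubsection{Comparison with other work.}

The completed algebra and the criterion of objectivity are due to Grangier \cite{G}. Describing pointer positions by disjoint states goes back to Hepp \cite{Hepp}. Van Den Bossche and Grangier \cite{VG1} and Svozil \cite{Svozil} develop the sector picture, and Lesniewski \cite{Les} measures how fast two sectors separate. These works compare sectors two at a time. Theorem 3 shows that this does not by itself give objectivity, and Theorem 2 supplies the missing step.

The sector parameters of \cite{VG2} are the closest precursors of Lemma 3. They are plain averages of one-site projectors, and such averages can miss the sector entirely. In (\ref{ex}) with $\beta_k=\gamma_k=1/k$, the site states tend to an invariant vector. All plain averages of uniformly bounded one-site operators then have asymptotically equal means in all modalities, yet the modality is readable.

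On the mathematical side, the case of identical sites is covered by St\o rmer's work on symmetric states \cite{Stormer}. Baker and Powers \cite{BP} studied the related restrictions of product states to fixed-point algebras, with explicit criteria for $U(1)$ and $SU(2)$ acting on qubits. Kishimoto \cite{Kish} studied the representation (\ref{rep}) for orbits of pure states. The identification of the center with the observables at infinity is classical \cite{Powers,LR}, and is revisited in \cite{DV}; Lemma 1 only assembles standard arguments of this kind. The gap between pairwise singularity and the existence of a perfect statistic is known in probability theory \cite{MPW}, and Step 4 of Lemma 3 uses the usual $\chi^2$ score.

To our knowledge, what is new is the estimate (\ref{order}), uniform over all representations, together with the determination of the center that follows from it and the exact condition on $\fh$.

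\subsubsection{Agreement between observers, and uniqueness of mixtures.}

Suppose that the modality is readable. Choose successive disjoint finite blocks of sites, the $j$-th one giving the modality with $\varepsilon=2^{-j}$. Share them among countably many observers, so that each has infinitely many blocks. By the Borel-Cantelli lemma, the readings of every observer converge almost surely to the true modality, whatever it is.

The absence of ambiguity in mixtures, asserted in \cite{G}, also follows. For any two probability measures $\nu,\nu'$ on the modalities,
\begin{equation}
\Big\|\int\omega_\mu\,d\nu(\mu)-\int\omega_\mu\,d\nu'(\mu)\Big\|=\|\nu-\nu'\| ,
\end{equation}
with the total variation norm on the right. The inequality $\le$ is immediate. For the reverse one, evaluate the left-hand functional on the operators $b_j$ of (\ref{approx}), and take the supremum over $\|\varphi\|_\infty\le1$.

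\subsubsection{The usual formalism, and the role of type III.}

In the setting of Theorem 1, suppose that $S(u)=\infty$. Then the matrix-valued functions
$$g\mapsto\sum_i1_\Delta(gm_0,\,gQ_ig^*)\;gQ_ig^*$$
belong to $M_N(\mathbb C)\otimes\cR$, because they are right $G_{\rm con}$-invariant. As $\Delta$ varies, they form a single projective measurement, which measures the system in whichever context is present. In the context $gm_0$, a system described by $Q$ has the usual probabilities $\Tr(Q\,gQ_ig^*)$.

Non-separable spaces and type III algebras play a prominent part in \cite{G,G26}. Neither is needed for objectivity. The space in (\ref{rep}) is separable, and $P$ has continuous spectrum, like a position observable. In the pure example (\ref{ex}) every sector is of type I. Nor is type III sufficient. Tensor each site with a qubit on which $G$ acts trivially, in a fixed faithful state other than the maximally mixed one. Every sector of a product apparatus then becomes of type III \cite{Powers}. This changes neither $S$ nor the estimate (\ref{hide}), so the apparatus of Theorem 3(b) remains unreadable.

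\subsubsection{Open issues and conclusion.}

Like \cite{G}, we have described the apparatus outside the measurement periods. We have assumed that its states are related by the group action, and that its sites are independent or weakly correlated. We have not constructed a dynamics from one modality to another, nor derived Born's rule. The bound (\ref{order}) is quantitative for one order parameter, but we give no rate for reading the whole modality.

Within this setting, and for bounded spread, the completion of the quantum formalism no longer has to be postulated. For a product apparatus it holds exactly when two series diverge. When only $S(v)$ diverges, the apparatus records the ray of $|\psi\rangle$ and nothing more, which is the description used in standard quantum mechanics.

\end{document}
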